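\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cub}{\operatorname{Cub}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MVol}{\operatorname{MVol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Alexandrov--Fenchel by a dimension count]{Alexandrov--Fenchel inequalities for normal complexes by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak, O'Melveny, and Ross proved that mixed volumes of normal complexes satisfy the Alexandrov--Fenchel inequalities, provided that the stars of the fan meet a connectedness condition and the two-dimensional stars meet a signature condition. We give a short, self-contained proof of their theorem, including its Lorentzian strengthening. The usual Bochner and Perron--Frobenius argument is replaced by completing a square and solving $n$ homogeneous linear equations in $n+1$ unknowns.
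\end{abstract}

\maketitle

\section{Introduction}

For convex bodies $K_1,\dots,K_d$ in $\R^d$, the Alexandrov--Fenchel inequality reads
\[
\MVol(K_1,K_2,K_3,\dots,K_d)^2\geq\MVol(K_1,K_1,K_3,\dots,K_d)\MVol(K_2,K_2,K_3,\dots,K_d).
\]
Nowak, O'Melveny, and Ross \cite{NOR} found a version of this inequality for the normal complexes of Nathanson and Ross \cite{NR}, which arise by cutting off the cones of a simplicial fan perpendicularly to its rays. Their main theorem \cite[Theorems~5.1 and~5.7]{NOR} derives the inequality from two conditions on the stars of the fan. Applied to Bergman fans, it recovers the theorem of Adiprasito, Huh, and Katz \cite{AHK} on log-concavity of characteristic polynomials of matroids.

Our purpose is to give a simpler proof of that main theorem, stated below as Theorem~\ref{thm:main}. We induct on dimension, as in \cite{NOR}, but the inductive step is different. It rests on one observation: \emph{a sum of $n$ quadratic forms, each with at most one positive direction, has at most $n$ positive directions.} With $n$ the number of rays, we write such a sum, built from the $n$ facets of the normal complex, as the direct sum of the Alexandrov--Fenchel form and the Laplacian form of a connected graph on $n$ vertices. The Laplacian takes up $n-1$ of the positive directions. At most one is left for the Alexandrov--Fenchel form, which is what the theorem asserts.

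\subsection{Overview of the paper}

Section~\ref{sec:background} fixes the definitions. In Section~\ref{sec:mixed}, we compute the support functions of the polytopes in a normal complex and conclude that mixed volume is a multilinear form (Proposition~\ref{prop:form}). In Section~\ref{sec:facets}, Fubini's theorem identifies the contraction of this form with a coordinate vector as the corresponding form of a star (Proposition~\ref{prop:facet}). Section~\ref{sec:AF} contains the dimension count (Lemma~\ref{lem:count}), which can be read on its own, and the proof of the theorem. Beyond linear algebra and calculus, we use only the existence of classical mixed volumes and elementary facts about fans and convex sets. No result of \cite{NOR} or \cite{NR} is assumed.

\subsection{Relation to other work}

The inductive step in \cite{NOR} is quoted from Br\"and\'en and Leake \cite[Proposition~2.4]{BL21}. It descends from the Bochner method of Shenfeld and van Handel \cite{SvH}, by way of Cordero-Erausquin, Klartag, Merigot, and Santambrogio \cite[Proposition~3]{CKMS}, and it is a close relative of Oppenheim's descent of spectral gaps \cite{Opp}. The later theories of hereditary Lorentzian polynomials \cite{BL23} and Lorentzian fans \cite{Ross} are built on the same step; see also the expositions \cite{CP,Katz}. This is the simplest earlier argument that we know, and it has four stages. One converts the hypothesis on each facet into a reverse Cauchy--Schwarz inequality. One sums these and rescales to obtain a matrix inequality $M\leq M^2$. The spectral theorem then excludes eigenvalues in $(0,1)$. Finally, the Perron--Frobenius theorem shows that $1$ is the largest eigenvalue and is simple.

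Lemma~\ref{lem:count} reaches the same conclusion from the identity \eqref{eq:square}, with no rescaled matrix, no eigenvector, and no Cauchy--Schwarz inequality. We have not found this proof in the literature, but it has antecedents. Summing over facets is the starting point of the Bochner method, and the Laplacian sum of squares is the standard elementary route to Perron--Frobenius for symmetric matrices. Lew \cite{Lew} counts eigenvalues over the links of a complex, in the setting of Garland's method. Anari, Liu, Oveis Gharan, and Vinzant \cite[Lemmas~3.3 and~3.4]{ALOV} avoid spectral theory by adding, one at a time, forms that are nonpositive on a common hyperplane. Their argument is for polynomials with nonnegative coefficients, whereas the volume polynomials here usually have some negative ones.

The geometric statements of Sections~\ref{sec:mixed} and~\ref{sec:facets} are due to \cite{NR} and \cite{NOR}; our contribution there is only a shorter route. In particular, one application of Fubini's theorem takes the place of the pyramid decomposition and of the separate induction that establishes the mixed facet formula in \cite[Section~4]{NOR}.

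\section{Background on fans and normal complexes}\label{sec:background}

We collect here the definitions needed to state the theorem. They are those of \cite{NOR}, in lighter notation.

\subsection{Fans and stars}

Fix a finite-dimensional real vector space with an inner product $*$. A \textbf{simplicial $d$-fan} $\Sigma$ is a finite fan of simplicial cones whose maximal cones all have dimension $d$, together with a nonzero vector $u_\rho$ on each ray $\rho$. We write $\Sigma(k)$ for the set of $k$-dimensional cones and $\preceq$ for the face relation. A cone $\sigma$ has set of rays $\sigma(1)$, relative interior $\sigma^\circ$, and linear span $N_\sigma$. Each fan carries a \textbf{weight function} $\omega:\Sigma(d)\to\R_{>0}$, on which no balancing condition is imposed. We regard $\omega$ and $*$ as part of $\Sigma$ and omit them from the notation. Two distinct rays are \textbf{adjacent}, written $\eta\sim\rho$, if they span a cone of $\Sigma$.

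For $\tau\in\Sigma$, let $\pr^\tau$ be the orthogonal projection onto $N_\tau^\perp$. The \textbf{star} $\Sigma^\tau$ is the simplicial $(d-\dim\tau)$-fan in $N_\tau^\perp$ formed by the cones $\sigma^\tau=\pr^\tau(\sigma)$ with $\sigma\succeq\tau$. It is equipped with the ray generators $\pr^\tau(u_\eta)$, the weights $\omega(\sigma^\tau)=\omega(\sigma)$, and the restriction of $*$. The rays of $\Sigma^\rho$, for $\rho$ a ray, are thus indexed by the rays $\eta\sim\rho$. If $\rho\preceq\tau$, then $\pr^{\tau^\rho}\circ\pr^\rho=\pr^\tau$, so that $(\Sigma^\rho)^{\tau^\rho}=\Sigma^\tau$, with all of the accompanying data.

\subsection{Normal complexes}

For $\sigma\in\Sigma$, the functions $t_\rho(x)=x*u_\rho$ with $\rho\in\sigma(1)$ are linear coordinates on $N_\sigma$. Given $z\in\R^{\Sigma(1)}$, let $w_\sigma(z)\in N_\sigma$ be the point with coordinates $t_\rho=z_\rho$, and set
\[
P_\sigma(z)=\{x\in\sigma\mid t_\rho(x)\leq z_\rho\text{ for all }\rho\in\sigma(1)\}.
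\]
The value $z$ is \textbf{cubical} if $w_\sigma(z)\in\sigma^\circ$ for every $\sigma\in\Sigma$. In that case, the sets $P_\sigma(z)$ and their faces make up the \textbf{normal complex} of $z$. Since each $w_\sigma$ is linear, the cubical values form an open convex cone $\Cub(\Sigma)\subseteq\R^{\Sigma(1)}$. Taking $\sigma$ to be a ray shows that cubical values have positive coordinates.

\subsection{Volumes and mixed volumes}

Let $\Vol_\sigma$ be $(\dim\sigma)!$ times Lebesgue measure on $N_\sigma$ in the coordinates $t_\rho$. This gives volume one to the simplex spanned by the origin and the basis dual to $(u_\rho)_{\rho\in\sigma(1)}$, as in \cite{NOR}. By a theorem of Minkowski \cite[Section~5.1]{Schneider}, there is a unique symmetric function $\MVol_\sigma$ of $\dim\sigma$ polytopes in $N_\sigma$ that is linear in each argument under nonnegative Minkowski combinations and satisfies $\MVol_\sigma(P,\dots,P)=\Vol_\sigma(P)$. The \textbf{mixed volume} and \textbf{volume} of normal complexes are defined, for cubical values, by
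\[
\MVol_\Sigma(z_1,\dots,z_d)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\MVol_\sigma\big(P_\sigma(z_1),\dots,P_\sigma(z_d)\big)
\]
and $\Vol_\Sigma(z)=\MVol_\Sigma(z,\dots,z)$.

\section{Mixed volume as a multilinear form}\label{sec:mixed}

The dimension count will evaluate mixed volumes at arbitrary vectors. The following result allows this.

\begin{proposition}\label{prop:form}
Let $\Sigma$ be a simplicial $d$-fan with $d\geq1$ and $\Cub(\Sigma)\neq\emptyset$. Then $\MVol_\Sigma$ extends uniquely to a symmetric $d$-linear form $V_\Sigma$ on $\R^{\Sigma(1)}$.
\end{proposition}

In particular, $\Vol_\Sigma$ is the restriction of the polynomial $V_\Sigma(z,\dots,z)$, which we also denote by $\Vol_\Sigma$. The proposition comes from the next lemma, which also shows that each $P_\sigma(z)$ is a polytope.

\begin{lemma}\label{lem:polytope}
Let $z,z'\in\Cub(\Sigma)$ and $\sigma\in\Sigma$.
\begin{enumerate}
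\item If $\tau\preceq\sigma$ and $\rho\in\sigma(1)\setminus\tau(1)$, then $t_\rho(w_\tau(z))<z_\rho$.
\item $P_\sigma(z)=\conv\{w_\tau(z)\mid\tau\preceq\sigma\}$.
\item $P_\sigma(\lambda z+\mu z')=\lambda P_\sigma(z)+\mu P_\sigma(z')$ for all $\lambda,\mu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\pi$ be the cone spanned by $\tau$ and $\rho$, let $a>0$ be the coefficient of $u_\rho$ in $w_\pi(z)$, and put $\delta=w_\pi(z)-w_\tau(z)$. Then $\delta$ is orthogonal to $N_\tau$ and lies in $au_\rho+N_\tau$. Hence $\delta\neq0$ and
\[
0<\delta*\delta=a\,(\delta*u_\rho)=a\big(z_\rho-t_\rho(w_\tau(z))\big).
\]
This proves (1), and it shows that $w_\tau(z)\in P_\sigma(z)$ for all $\tau\preceq\sigma$.

Now let $y\in N_\sigma$, and let $p$ be the point of $\sigma$ nearest to $y$. Write $p=\sum_{\rho\in\tau(1)}p_\rho u_\rho$ with $\tau\preceq\sigma$ and all $p_\rho>0$. If $x\in\sigma$ or $x\in N_\tau$, then $p+\varepsilon x\in\sigma$ for small $\varepsilon>0$, so $(y-p)*x\leq0$. In particular, $y-p$ is orthogonal to $N_\tau$. Every $x\in P_\sigma(z)$ therefore satisfies
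\[
y*x\;\leq\;p*x\;\leq\sum_{\rho\in\tau(1)}p_\rho z_\rho,
\]
with equality throughout at $x=w_\tau(z)$. So both sides of (2) have support function $y\mapsto\sum p_\rho z_\rho$, and this is linear in $z$ because $p$ depends only on $y$. Support functions determine closed convex sets and are linear under Minkowski combinations, so (2) and (3) follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
By Lemma~\ref{lem:polytope}(3), $\MVol_\Sigma$ is additive and positively homogeneous in each argument. Every vector is a difference of two elements of the open cone $\Cub(\Sigma)$, so $\MVol_\Sigma$ extends linearly, one argument at a time, in exactly one way. The extension is symmetric by uniqueness.
\end{proof}

\section{Facets of normal complexes}\label{sec:facets}

We next relate $V_\Sigma$ to the forms of the stars of rays. Let $(e_\rho)$ be the standard basis of $\R^{\Sigma(1)}$. For each ray $\rho$, define a linear map $z\mapsto z^\rho$ from $\R^{\Sigma(1)}$ to $\R^{\Sigma^\rho(1)}$ by
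\[
z^\rho_\eta=z_\eta-\frac{u_\eta*u_\rho}{u_\rho*u_\rho}\,z_\rho\qquad(\eta\sim\rho).
\]

\begin{proposition}\label{prop:facet}
Let $\Sigma$ be a simplicial $d$-fan with $d\geq2$ and $\Cub(\Sigma)\neq\emptyset$, and let $\rho\in\Sigma(1)$. Then $z^\rho\in\Cub(\Sigma^\rho)$ for every $z\in\Cub(\Sigma)$, and
\[
V_\Sigma(e_\rho,x_2,\dots,x_d)=V_{\Sigma^\rho}(x_2^\rho,\dots,x_d^\rho)\quad\text{for all }x_2,\dots,x_d\in\R^{\Sigma(1)}.
\]
\end{proposition}

\begin{proof}
Let $z$ be cubical. If $t_\rho(x)=z_\rho$ and $\eta\sim\rho$, then
\begin{equation}\label{eq:coordinates}
\pr^\rho(x)*\pr^\rho(u_\eta)=x*\pr^\rho(u_\eta)=t_\eta(x)-\frac{u_\eta*u_\rho}{u_\rho*u_\rho}\,z_\rho.
\end{equation}
Taking $x=w_\tau(z)$ with $\tau\succeq\rho$ gives $\pr^\rho(w_\tau(z))=w_{\tau^\rho}(z^\rho)$. As $\pr^\rho$ maps $\tau^\circ$ into $(\tau^\rho)^\circ$, the value $z^\rho$ is cubical.

For a maximal cone $\sigma\succeq\rho$, let $F_\sigma(z)$ be the face of $P_\sigma(z)$ on which $t_\rho=z_\rho$. By Lemma~\ref{lem:polytope}(1) and (2), it is the convex hull of the points $w_\tau(z)$ with $\rho\preceq\tau\preceq\sigma$. Lemma~\ref{lem:polytope}(2) for $\Sigma^\rho$ then gives $\pr^\rho(F_\sigma(z))=P_{\sigma^\rho}(z^\rho)$, and by \eqref{eq:coordinates} this projection is a translation when written in coordinates. Thus $F_\sigma(z)$ has Lebesgue measure $\Vol_{\sigma^\rho}(P_{\sigma^\rho}(z^\rho))/(d-1)!$ in the coordinates $(t_\eta)_{\eta\in\sigma(1)\setminus\{\rho\}}$.

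Now increase $z_\rho$ by a small $\varepsilon>0$. If $\sigma\succeq\rho$, then $P_\sigma(z)$ gains exactly the slices $F_\sigma(z+se_\rho)$ with $0<s\leq\varepsilon$; otherwise it does not change. By Fubini's theorem,
\[
\Vol_\Sigma(z+\varepsilon e_\rho)-\Vol_\Sigma(z)=d\int_0^\varepsilon\Vol_{\Sigma^\rho}\big((z+se_\rho)^\rho\big)\,\mathrm{d}s.
\]
Both sides are polynomials in $\varepsilon$, and their linear terms give
\[
V_\Sigma(e_\rho,z,\dots,z)=V_{\Sigma^\rho}(z^\rho,\dots,z^\rho).
\]
This holds for all $z$ in a nonempty open set, so the proposition follows by polarization.
\end{proof}

The signs needed in the next section can now be read off.

\begin{corollary}\label{cor:signs}
Let $\Sigma$ be a simplicial $d$-fan with $d\geq1$, and let $z_1,\dots,z_d\in\Cub(\Sigma)$.
\begin{enumerate}
\item $V_\Sigma(z_1,\dots,z_d)>0$.
\item If $d\geq3$ and $\rho\neq\eta$ are rays, then $V_\Sigma(e_\rho,e_\eta,z_3,\dots,z_d)$ is positive when $\eta\sim\rho$ and is zero otherwise.
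\end{enumerate}
\end{corollary}

\begin{proof}
If $d=1$, then $V_\Sigma(z)=\sum_\rho\omega(\rho)z_\rho$. If $d\geq2$, then Proposition~\ref{prop:facet} gives $V_\Sigma(z_1,\dots,z_d)=\sum_\rho z_{1,\rho}V_{\Sigma^\rho}(z_2^\rho,\dots,z_d^\rho)$. So (1) holds by induction. For (2), note that $(e_\eta)^\rho$ is a standard basis vector when $\eta\sim\rho$ and is zero otherwise. In the first case, apply Proposition~\ref{prop:facet} twice and then (1); in the second, apply it once.
\end{proof}

\section{The Alexandrov--Fenchel inequalities}\label{sec:AF}

We can now state the theorem of Nowak, O'Melveny, and Ross. If $\Cub(\Sigma)\neq\emptyset$, then repeated use of Proposition~\ref{prop:facet} shows that every two-dimensional star has cubical values, so its volume is a well-defined quadratic polynomial.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a simplicial $d$-fan, $d\geq2$, with any weight function and any inner product such that $\Cub(\Sigma)\neq\emptyset$. Suppose that
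\begin{enumerate}
\item[(i)] $\Sigma^\tau\setminus\{0\}$ is connected whenever $\tau\in\Sigma$ has dimension at most $d-3$, and
\item[(ii)] the Hessian of $\Vol_{\Sigma^\tau}$ has exactly one positive eigenvalue whenever $\tau\in\Sigma(d-2)$.
\end{enumerate}
Then, for all $z_1,\dots,z_d\in\Cub(\Sigma)$, the bilinear form $V_\Sigma(\,\cdot\,,\,\cdot\,,z_3,\dots,z_d)$ has exactly one positive eigenvalue, and
\[
\MVol_\Sigma(z_1,z_2,z_3,\dots,z_d)^2\geq\MVol_\Sigma(z_1,z_1,z_3,\dots,z_d)\MVol_\Sigma(z_2,z_2,z_3,\dots,z_d).
\]
\end{theorem}

\begin{remark}
The inequality is \cite[Theorem~5.1]{NOR}. Since $\partial_{x_1}\cdots\partial_{x_d}\Vol_\Sigma=d!\,V_\Sigma(x_1,\dots,x_d)$, the eigenvalue statement and Corollary~\ref{cor:signs}(1) together say that $\Vol_\Sigma$ is $\Cub(\Sigma)$-Lorentzian, which is the stronger \cite[Theorem~5.7]{NOR}.
\end{remark}

\subsection{The dimension count}

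By Sylvester's law of inertia, the following conditions on a real symmetric bilinear form $B$ are equivalent: $B$ has at most one positive eigenvalue; $B$ is not positive definite on any two-dimensional subspace; $B(x,x)\leq0$ on the kernel of some linear functional.

\begin{lemma}\label{lem:count}
Let $T$ be a symmetric trilinear form on $\R^n$, let $v\in\R^n_{>0}$, and put $Q=T(v,\,\cdot\,,\,\cdot\,)$. Suppose that
\begin{enumerate}
\item[(a)] $Q(e_i,e_j)\geq0$ for all $i\neq j$, and the pairs with $Q(e_i,e_j)>0$ are the edges of a connected graph on $\{1,\dots,n\}$;
\item[(b)] each $T(e_i,\,\cdot\,,\,\cdot\,)$ has at most one positive eigenvalue.
\end{enumerate}
Then $Q$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
Put $a_{ij}=v_iv_jQ(e_i,e_j)$, so that $v_iT(e_i,v,v)=\sum_ja_{ij}$. For $c\in\R^n$, write $\hat c=\sum_ic_iv_ie_i$. Expanding and then completing the square, we find that for all $y,c\in\R^n$,
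\begin{equation}\label{eq:square}
\begin{aligned}
\sum_{i=1}^nv_i\,T(e_i,\,y+c_iv,\,y+c_iv)&=Q(y,y)+2Q(y,\hat c)+\sum_{i,j}a_{ij}c_i^2\\
&=Q(y+\hat c,\,y+\hat c)+\sum_{i<j}a_{ij}(c_i-c_j)^2.
\end{aligned}
\end{equation}

Suppose that $Q$ is positive definite on a two-dimensional subspace $W$. The pairs $(y,c)$ with $y+\hat c\in W$ and $c_1=0$ form a vector space $U$ of dimension $2+(n-1)=n+1$. On $U$, both terms in the last line of \eqref{eq:square} are nonnegative. If both vanish, then $c=0$ by connectedness, and hence $y=0$. So \eqref{eq:square} is positive at every nonzero element of $U$.

By (b), each $T(e_i,\,\cdot\,,\,\cdot\,)$ is nonpositive on the kernel of a linear functional $\ell_i$. The $n$ equations $\ell_i(y+c_iv)=0$ have a nonzero solution in $U$. At that solution the left side of \eqref{eq:square} is nonpositive, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

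Let $Q=V_\Sigma(\,\cdot\,,\,\cdot\,,z_3,\dots,z_d)$. By Corollary~\ref{cor:signs}(1), $Q(z_1,z_1)>0$, so $Q$ has a positive eigenvalue. If the inequality in the theorem failed, then the Gram matrix of $z_1,z_2$ under $Q$ would be positive definite, and $Q$ would have at least two. It therefore suffices to show that $Q$ has at most one positive eigenvalue, which we do by induction on $d$.

For $d=2$, the Hessian of $\Vol_\Sigma$ is $2Q$, and the claim is (ii). For $d\geq3$, we apply Lemma~\ref{lem:count} with
\[
T=V_\Sigma(\,\cdot\,,\,\cdot\,,\,\cdot\,,z_4,\dots,z_d)\qquad\text{and}\qquad v=z_3\in\R_{>0}^{\Sigma(1)}.
\]

By Corollary~\ref{cor:signs}(2), the off-diagonal entries of $Q$ are nonnegative, and the graph in (a) is the adjacency graph of the rays. The rays of any cone are pairwise adjacent, so each nonzero cone belongs to a single component of this graph, and cones from different components meet only at the origin. Thus the components partition $\Sigma\setminus\{0\}$ into finitely many nonempty relatively closed sets. By (i) with $\tau=\{0\}$, there is only one component. This verifies (a).

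For each ray $\rho$, the stars of $\Sigma^\rho$ are stars of $\Sigma$, so $\Sigma^\rho$ satisfies (i) and (ii). By Proposition~\ref{prop:facet}, the values $z_4^\rho,\dots,z_d^\rho$ are cubical and
\[
T(e_\rho,x,x)=V_{\Sigma^\rho}(x^\rho,x^\rho,z_4^\rho,\dots,z_d^\rho).
\]
By induction, the right side is nonpositive whenever $x^\rho$ lies in the kernel of a certain linear functional. Since $x\mapsto x^\rho$ is linear, this verifies (b) and completes the proof. \qed

\end{document}
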